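# Algorithmic Persuasion with Evidence and Many Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

A sender holds private information and can back it with evidence. A receiver sees the evidence and chooses an action. Hoefer, Manurangsi and Psomas determined much of the complexity of this game for two actions and left the case of more actions open. We study that case.

Our main theorem applies to every finite payoff environment with a default action. It is NP-hard to distinguish evidence that lets a committed receiver obtain almost the full-information payoff from evidence that is almost worthless. For $k$ actions, the trivial $k$-approximation is therefore optimal.

However, lotteries give guarantees that depend only on the dimension $r$ of the sender's preferences. With cheap talk the optimal ratio is exactly $r+1$. Without cheap talk, and for a sender with state-independent 0/1 utility, it is exactly $(2e-1)/(e-1)$.

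When nobody can commit, finding an equilibrium is PPAD-complete for three actions, even if the sender ranks the actions identically in all states. For two actions we compute a sequential equilibrium in polynomial time.

## 1 Introduction

An applicant for a loan chooses which documents to show, and a bank responds with a decision. Glazer and Rubinstein [8] modeled such interactions as games of *persuasion with evidence*. Hoefer, Manurangsi and Psomas [9] studied their complexity when the decision is to accept or reject. They computed equilibria in polynomial time and proved that 2 is the optimal approximation ratio for a receiver with commitment power.

A bank, however, also chooses an amount and an interest rate. The positive results of [9] depend on having two actions, and that paper asks what happens with more. Can evidence still be put to use efficiently? Can equilibria still be found?

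Suppose first that the receiver commits to a response, a problem called *constrained delegation*. There are two benchmarks: the payoff under full information, and the payoff of the best mechanism that ignores evidence. We show that it is NP-hard to decide which of the two is close to the optimum. This holds for *every* choice of utilities and prior over payoff types, provided that there is a default, such as an action that the sender always likes least. It also holds with several senders.

This does not rule out good approximations. Suppose the sender's utility is independent of the state, as is usual in models of disclosure. Then we obtain a constant ratio for any number of actions. Randomized decisions are essential, since among deterministic schemes the ratio $k$ cannot be improved. In the accept/reject game, by contrast, randomization is useless [8].

If nobody can commit, the boundary of tractability lies between two and three actions. Three actions are PPAD-hard even when the sender's ranking of them is public. Finally, if the sender commits (*constrained persuasion*), a third action also destroys the tractability of instances with a global signal, although a good approximation remains possible.

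## 2 Preliminaries

We follow the notation of [9]. There are $n$ states $\theta\in\Theta$ with probabilities $q_\theta>0$, a set $\Sigma$ of signals, and a set $\mathcal A$ of $k$ actions. In state $\theta$ the sender must send a signal from a nonempty set $N(\theta)\subseteq\Sigma$. We write $N(\sigma)$ for the set of states that can send $\sigma$, and assume that it is nonempty.

The utilities $u_s(a,\theta)$ and $u_r(a,\theta)$ of sender and receiver extend linearly to lotteries over actions. A *signaling scheme* $\varphi$ gives the joint probability $\varphi(\theta,\sigma)$ of each state and signal. A *decision scheme* $\psi$ assigns a lottery to each signal.

**Problem 1 (Constrained Equilibrium).** Find schemes $\varphi$ and $\psi$ that are best responses to each other.

**Problem 2 (Constrained Delegation).** Find the scheme $\psi$ that maximizes the receiver's utility when the sender best-responds.

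**Problem 3 (Constrained Persuasion).** Find the scheme $\varphi$ that maximizes the sender's utility when the receiver best-responds.

As in [9], ties are broken in favor of the player who commits. That player's utilities are nonnegative. Guarantees of randomized algorithms hold in expectation.

### 2.1 Structural Properties

**Rank.** The *rank* of an instance is the dimension of the span of the vectors $u_s(\cdot,\theta)\in\mathbb R^{\mathcal A}$, modulo constant vectors. It is at most $k-1$.

**Common Ranking.** The sender has the same strict ranking of the actions in every state.

**Transparent Motives.** The utility $u_s$ does not depend on the state, so the rank is at most 1. The sender is *binary* if, in addition, $u_s$ takes only the values 0 and 1.

**Talk.** The sender may attach an unverifiable message to the signal. A decision scheme then assigns a finite nonempty menu of lotteries to each signal. Equivalently, every signal has $n$ copies. We allow talk only where we say so.

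**Global Signal.** Some signal can be sent in every state.

**Environments.** An *environment* $E$ consists of a finite set $T$ of payoff types, a rational prior $\pi$ on $T$, a finite action set, and rational utilities $u_s(a,t)$ and $u_r(a,t)$. In an instance *over* $E$, every state has the utilities of some type, and the states of type $t$ have total probability $\pi_t$. Such instances differ only in their evidence. The two benchmarks are

$$\mathrm{FB}(E)=\sum_t\pi_t\max_a u_r(a,t),$$

$$\mathrm{NoEv}(E)=\max\Big\{\sum_t\pi_t\,u_r(\ell_t,t)\ :\ u_s(\ell_t,t)\ge u_s(\ell_{t'},t)\text{ for all }t,t'\Big\},\tag{1}$$

where the $\ell_t$ range over lotteries. No scheme exceeds $\mathrm{FB}(E)$. With talk, the receiver obtains $\mathrm{NoEv}(E)$ by solving the linear program (1) and offering the menu $\{\ell_t\}$ at every signal.

The environment *has a default* if there is a lottery $\ell_0$ such that every type $t$ has a receiver-optimal action $a_t$ with $u_s(a_t,t)\ge u_s(\ell_0,t)$. An action that is worst for all sender types is a default. In particular, a default exists under transparent motives or a common ranking.

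### 2.2 Results and Contribution

Theorem 4.1 shows that, unless P = NP, no efficient algorithm can guarantee a constant more than $\mathrm{NoEv}(E)$ in any environment with a default. This holds even when almost $\mathrm{FB}(E)$ is attainable. Table 1 lists our bounds for delegation.

| Scenario | Upper | Lower (P ≠ NP) |
|---|---|---|
| $k$ actions, with or without a common ranking | $k$ [9] | $k-\varepsilon$ |
| $k$ actions, transparent motives, deterministic schemes | $k$ | $k-\varepsilon$ |
| Rank at most $r$, with talk | $r+1$ | $r+1-\varepsilon$ |
| Rank at most $r$ | $(r+1)\frac{e}{e-1}$ | $r+1-\varepsilon$ |
| Transparent motives | $\frac{2e}{e-1}\approx3.16$ | $\frac{2e-1}{e-1}-\varepsilon$ |
| Binary sender | $\frac{2e-1}{e-1}\approx2.58$ | $\frac{2e-1}{e-1}-\varepsilon$ |

*Table 1: Approximation ratios for constrained delegation. In the last four rows the number of actions is unrestricted.*

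For equilibria, we prove PPAD-completeness with three actions. For two actions and arbitrary utilities, we compute a sequential equilibrium in polynomial time. The full version of [9] computes a Bayes-Nash equilibrium in this setting and conjectures the strengthening.

For persuasion with a global signal, we prove NP-hardness with three actions and give an $O(\log k/\log\log k)$-approximation.

We do not close the gaps in rows four and five of Table 1, and we have no matching lower bound for persuasion. We also leave open the complexity of equilibria with transparent motives and more than two actions.

### 2.3 Related Work

The closest work is [9]. Its factor-2 hardness is the accept/reject case of Theorem 4.1, and we reduce from the expansion problem introduced there. Our construction makes every payoff type able to imitate every other type, whatever lotteries the receiver uses.

Sher [13] proved NP-hardness of delegation for two actions. He also studied back-and-forth communication, which our lower bounds do not cover. Auletta et al. [1] and Zhang, Cheng and Conitzer [14] proved NP-hardness of exact implementation and optimization under partial verification. The latter paper also gives algorithms for optimal *truthful* mechanisms. It observes that lotteries over extreme actions can keep a sender indifferent, an idea that we use in Theorem 4.6.

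Our PPAD reduction starts from the Pure-Circuit problem of Deligkas et al. [5]. The rounding in Section 5 uses standard ideas from congestion minimization [12] and column-sparse packing [2]. Bayesian persuasion without evidence constraints is due to Kamenica and Gentzkow [10].

## 3 Equilibria

**Theorem 3.1.** *For two actions and arbitrary utilities, a sequential equilibrium* [11] *can be computed in polynomial time.*

The proof is in Appendix A.

For the hardness result, rescale each player's utilities to $[0,1]$. An equilibrium is *$\varepsilon$-well-supported* if every state uses only signals within $\varepsilon$ of its best one, and the receiver uses only actions within $\varepsilon$ of the best one for the posterior.

**Theorem 3.2.** *Constrained equilibrium is PPAD-complete. Finding a $10^{-3}$-well-supported equilibrium is PPAD-hard with three actions, a common ranking, a uniform prior, and at most two signals per state.*

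*Proof.* Treating each state and each signal as a player gives a polymatrix game. Exact equilibria of such games can be found in PPAD [6].

For hardness we reduce from Pure-Circuit, which is PPAD-complete [5]. Each node of an instance is the output of exactly one gate. We must assign values in $\{0,1,\bot\}$ to the nodes so that:

- A NOR gate outputs 1 if both inputs are 0, and outputs 0 if some input is 1.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

By copying nodes through trees of PURIFY gates, we may assume that each node is an input of at most one gate.

**Signals and links.** Let $\varepsilon=10^{-3}$, and call the actions $L,M,H$. Every state has sender utilities $(0,\mu,1)$ for some $\mu\in(0,1)$. All states are equally likely.

Each signal is either *constant* or is assigned one of the pairs $LM$, $LH$, $MH$. It has an *anchor* state with $\mu=1/2$ that can send nothing else. At the anchor, the receiver gets 0 from the lower action of the pair, 1 from the upper action, and $-25$ from the third action. At the anchor of a constant signal, the receiver gets 0 from $M$ and $-25$ otherwise.

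A *link* from $\sigma$ to $\tau$ with parameters $(\mu,w)$ is a state that can send $\sigma$ or $\tau$. Either these signals have different pairs, or $\sigma$ is constant and $\tau$ has pair $LH$. At the link, the receiver's utility is 0 on the pair of $\sigma$, or on $L$ and $M$ if $\sigma$ is constant. On the remaining action it is $\pm w$, with the sign chosen so that the upper action of $\tau$ beats the lower action of $\tau$ by $w$.

Every signal will meet at most five links, all with $|w|\le4$. Define the *score* of action $a$ at $\sigma$ as $\sum_\theta\Pr[\sigma\mid\theta]\,u_r(a,\theta)$. A score gap of 1 gives a rescaled posterior gap of at least $1/(6\cdot29)>\varepsilon$.

The links change any score gap by at most 20. Hence the receiver plays $M$ at constant signals and stays within the pair at all other signals. We use the name of a signal also for the probability of its upper action. At $\tau$, the upper score minus the lower score is

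$$D_\tau=1+\sum_{\text{links }\theta\text{ into }\tau}w_\theta\Pr[\tau\mid\theta].$$

Thus $D_\tau\ge1$ forces $\tau=1$, and $D_\tau\le-1$ forces $\tau=0$. A link with parameter $\mu$ values a signal $\sigma$ as follows.

| Kind of $\sigma$ | $LM$ | $LH$ | $MH$ | constant |
|---|---|---|---|---|
| Value | $\mu\sigma$ | $\sigma$ | $\mu+(1-\mu)\sigma$ | $\mu$ |

We say that $\tau$ *follows* $\sigma$ with parameter $\mu$ if its only incoming link comes from $\sigma$ and has parameters $(\mu,-2)$. If this link prefers $\tau$ by more than $\varepsilon$, then $D_\tau=-1$ and so $\tau=0$. If it prefers $\sigma$ by more than $\varepsilon$, then $D_\tau=1$ and so $\tau=1$.

**Thresholds.** Let $y$ be an $LH$ signal and let $t\in\{0.2,0.5\}$. The *$t$-threshold* of $y$ consists of three new signals:

- an $MH$ signal $z$ that follows $y$ with parameter $t+0.01$;
- an $LH$ signal $y'$ that follows $z$ with parameter $0.005$;
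- an $LM$ signal $x$, the output, that follows $y'$ with parameter $0.07$.

If $y\le t$, we obtain in turn $z=0$, $y'\le0.006$ and $x\le0.1$. If $y\ge t+0.1$, we obtain $z\ge0.089$, $y'\ge0.088$ and $x=1$.

Each circuit node $v$ is represented by the output $x_v$ of a threshold. We decode it as 0 if $x_v\le0.1$, as 1 if $x_v=1$, and as $\bot$ otherwise.

**PURIFY.** For input $u$, let an $LH$ signal $y$ follow $x_u$ with parameter $0.9$. The two outputs are the $0.2$-threshold and the $0.5$-threshold of $y$.

Input 0 gives $y\le0.091$ and input 1 gives $y\ge0.899$, so both outputs copy a pure input. For any input, either $y\ge0.3$ and the first output is 1, or $y<0.3$ and the second output is 0.

**NOR.** For inputs $u,v$, create an $LH$ signal $y$ with four incoming links. Two come from $x_u$ and $x_v$ and have parameters $(0.9,2)$. Two come from new constant signals and have parameters $(0.3,-4)$ and $(0.7,-2)$. The output is the $0.5$-threshold of $y$.

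If $y>0.701$, both constant links send $y$, so $D_y\le-1$. If $y<0.299$, neither does, so $D_y\ge1$. Both cases are contradictory. Hence $y\in[0.299,0.701]$, and consequently $|D_y|<1$.

If both inputs are 0, both input links send $y$. Then $y<0.699$ would give $D_y\ge1+4-4=1$. So $y\ge0.699$ and the output is 1.

If some input is 1, its link does not send $y$. Then $y>0.301$ would give $D_y\le1+2-4=-1$. So $y\le0.301$ and the output is 0. ∎

The anchors ensure that every signal is sent. The hardness therefore does not depend on beliefs off the equilibrium path.

## 4 Constrained Delegation

As noted in [9], the best constant action is a $k$-approximation. Section 4.1 shows that this is optimal. Section 4.2 gives algorithms whose ratios do not depend on $k$.

### 4.1 Hardness

**Theorem 4.1.** *Fix an environment $E$ with a default and a constant $\varepsilon>0$. Given an instance over $E$, it is NP-hard to distinguish between the following cases:*

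- *(YES) Some decision scheme without talk has utility at least $\mathrm{FB}(E)-\varepsilon$.*
- *(NO) Every decision scheme, even with talk, has utility at most $\mathrm{NoEv}(E)+\varepsilon$.*

We reduce from Colored Bipartite Vertex Expansion. An instance is a bipartite graph with sides $U=U_1\sqcup\dots\sqcup U_K$ and $V$, whose neighborhoods we denote by $\Gamma$. A set $S\subseteq U$ is *colorful* if it meets each $U_i$ at most once.

**Theorem 4.2** ([9, Appendix B.2]). *For every constant $\delta\in(0,1)$, it is NP-hard to distinguish between the following cases:*

- *(YES) Some colorful $S^*$ of size $K$ has $|\Gamma(S^*)|\le\delta|V|$.*
- *(NO) Every colorful $S$ of size at least $\delta K$ has $|\Gamma(S)|>(1-\delta)|V|$.*

To handle lotteries, we need a real-valued form of the NO case.

**Lemma 4.3.** *Let $f:U\to[0,1]$. Put $B(i)=\max_{u\in U_i}f(u)$ and $G(v)=\max_{u\in\Gamma(v)}f(u)$, where an empty maximum is 0. In the NO case, independent uniform $i\in[K]$ and $v\in V$ satisfy*

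$$\mathbb E\,\max\{B(i),G(v)\}\le\mathbb E\,G(v)+\delta .$$

*Proof.* By independence,

$$\mathbb E\,(B(i)-G(v))^+=\int_0^1\Pr[B(i)\ge z]\,\Pr[G(v)<z]\,dz .$$

Suppose that the first factor is at least $\delta$. From each class with $B(i)\ge z$, pick one vertex with $f(u)\ge z$. This gives a colorful set $S$ of size at least $\delta K$. Every $v\in\Gamma(S)$ has $G(v)\ge z$, so the second factor is below $\delta$. The integrand is therefore always at most $\delta$. ∎

*Proof of Theorem 4.1.* Rescale the utilities to $[0,1]$. Let $\mathrm{NoEv}_\delta(E)$ be the value of (1) when every constraint is relaxed by $\delta$. By compactness, it converges to $\mathrm{NoEv}(E)$ as $\delta\to0$. Choose $\delta\le\varepsilon$ with $\mathrm{NoEv}_\delta(E)\le\mathrm{NoEv}(E)+\varepsilon$, and take an instance from Theorem 4.2.

The signal set is $T\times U$. For each $t\in T$, $i\in[K]$ and $v\in V$ there is a state $(t,i,v)$ of type $t$ and probability $\pi_t/(K|V|)$. Its signals are

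$$N(t,i,v)=(\{t\}\times U_i)\ \cup\ (T\times\Gamma(v)).$$

The second part of this set does not depend on the type.

**(Completeness)** Answer $(t,u)$ with $a_t$ if $u\in S^*$, and with the default $\ell_0$ otherwise. If $v\notin\Gamma(S^*)$, then state $(t,i,v)$ can obtain $a_t$, and its only possible alternative is $\ell_0$. So $a_t$ is a best response, and the receiver gets the first-best payoff. The total is at least $\mathrm{FB}(E)-\delta$.

**(Soundness)** Fix a scheme with talk and any best response. Let $\ell_{t,i,v}$ be the lottery obtained in state $(t,i,v)$, and put $\ell_t=\mathbb E_{i,v}\,\ell_{t,i,v}$. The receiver's utility is $\sum_t\pi_t u_r(\ell_t,t)$.

Fix two types $t,t'$. Let $f(u)$ be the largest utility that type $t$ assigns to a lottery offered at any signal in $T\times\{u\}$. Define $B$ and $G$ as in Lemma 4.3. The definition of the signal sets gives

$$u_s(\ell_{t,i,v},t)\ge G(v)\qquad\text{and}\qquad u_s(\ell_{t',i,v},t)\le\max\{B(i),G(v)\}.$$

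By Lemma 4.3, $u_s(\ell_t,t)\ge u_s(\ell_{t'},t)-\delta$. The receiver's utility is therefore at most $\mathrm{NoEv}_\delta(E)$. ∎

Some assumption on $E$ is needed. If $u_s=-u_r$, the receiver's objective is concave in $\psi$, and delegation is a linear program.

**Corollary 4.4.** *For all constants $k\ge2$ and $\varepsilon>0$, constrained delegation with $k$ actions and a common ranking is NP-hard to approximate within $k-\varepsilon$, with or without talk. The same holds for the best deterministic scheme under transparent motives.*

*Proof.* Let $T=\mathcal A=[k]$ with the uniform prior. For a small $\eta>0$, set

$$u_r(a,t)=\mathbf 1[a=t],\qquad u_s(a,t)=\mathbf 1[a>t]+\eta a .$$

Action 1 is a default, and $\mathrm{FB}=1$.

Take a feasible solution of (1). Let $p_t$ and $g_t$ be the probabilities that $\ell_t$ gives to action $t$ and to the actions above $t$, respectively. Type $t$ does not prefer $\ell_{t+1}$, so

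$$g_t\ge p_{t+1}+g_{t+1}-\eta k .$$

Summing over $t<k$ and using $p_1+g_1\le1$ gives $\sum_tp_t\le1+\eta k^2$. Hence $\mathrm{NoEv}\le1/k+\eta k$, and Theorem 4.1 gives the first claim.

The YES scheme is deterministic, and best responses to deterministic schemes depend only on the ranking. Replacing $u_s(a,t)$ by $a$ therefore gives the second claim. ∎

Taking $k=r+1$ gives the lower bound $r+1-\varepsilon$ for rank at most $r$.

**Several Senders.** Consider a fixed number $p$ of senders with independent states. Each sender's utility depends on the action and on that sender's own type. The receiver's utility may depend on all types. The receiver commits to a lottery for every profile of signals and messages, and selects a Bayes-Nash equilibrium among the senders. Now $\mathrm{NoEv}$ is the value of the optimal Bayesian incentive compatible mechanism without evidence.

**Corollary 4.5.** *Theorem 4.1 holds for several senders whenever some action $a_0$ is worst for every type of every sender.*

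*Proof.* Give each sender an independent copy of the construction.

In the YES case, play $a_0$ unless every signal $(t,u)$ has $u\in S^*$. If they all do, play a first-best action for the announced types. Every state has a signal with $u\in S^*$, and no other signal is ever better. So an equilibrium of the game restricted to these signals is an equilibrium of the whole game. In it, a sender with $v\notin\Gamma(S^*)$ announces the true type. The loss is at most $p\delta$.

In the NO case, fix an equilibrium. Consider the direct mechanism that draws a random state of each reported type and simulates the equilibrium. By independence, a sender's interim utility from a signal and message depends on the sender's state only through its type. We can thus define $f$ from interim utilities and repeat the soundness argument. The direct mechanism violates each incentive constraint by at most $\delta$, and compactness applies as before. ∎

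### 4.2 Approximation Algorithms

#### 4.2.1 Low Rank via Indifference

**Theorem 4.6.** *Constrained delegation with rank $r$ has a polynomial-time $(r+1)\frac{e}{e-1}$-approximation. With talk it has an $(r+1)$-approximation.*

*Proof.* We first find lotteries $(\lambda_a)_{a\in\mathcal A}$ such that $\lambda_a$ plays $a$ with probability at least $1/(r+1)$, and the sender is indifferent among all the $\lambda_a$ in every state. These conditions are linear, so it suffices to show that they are feasible.

Write $u_s(a,\theta)=c_\theta+\langle d_\theta,p_a\rangle$ with $p_a\in\mathbb R^r$, and let $P$ be the convex hull of the points $p_a$. Consider the convex sets $(p_a+rP)/(r+1)$. Any $r+1$ of them, repetitions allowed, contain the average of the corresponding points. By Helly's theorem [4], all of them share a point. Expressing this point as a member of the set for $a$ gives $\lambda_a$.

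With talk, offer all the $\lambda_a$ at every signal. In each state the receiver gets at least a $1/(r+1)$ fraction of the first-best payoff.

Without talk, define for each assignment $\mathbf a\in\mathcal A^\Sigma$

$$F(\mathbf a)=\sum_\theta q_\theta\max_{\sigma\in N(\theta)}u_r(a_\sigma,\theta).$$

Drawing each $a_\sigma$ from an optimal decision scheme shows that $\max F\ge\mathrm{OPT}$. The function $F$ is monotone and submodular in the set of pairs $(\sigma,a_\sigma)$, and choosing one pair per signal is a matroid constraint. So we can find $\mathbf a$ with $F(\mathbf a)\ge(1-1/e)\,\mathrm{OPT}$ in expectation [3].

Set $\psi(\sigma)=\lambda_{a_\sigma}$. The sender is indifferent among all signals, so the receiver gets at least $F(\mathbf a)/(r+1)$. ∎

#### 4.2.2 Binary Senders via LP Rounding

A binary sender has the preferences of the basic model of [8, 9], while the receiver may have many ways to accept and to reject. Let $c=(e-1)/(2e-1)$.

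**Theorem 4.7.** *Constrained delegation with a binary sender has a polynomial-time $1/c$-approximation. For every constant $\varepsilon>0$, it is NP-hard to approximate within $1/c-\varepsilon$.*

We give the algorithm here and prove the hardness in Appendix B.

*Proof of the upper bound.* Let $\mathcal A_1$ and $\mathcal A_0$ be the sets of actions with sender utility 1 and 0. If either set is empty, Theorem 4.6 applies with $r=0$.

As in [8], some optimal scheme is deterministic. To see this, take any $\psi$, let $s_\sigma$ be the probability of $\mathcal A_1$ at $\sigma$, and draw one uniform $\tau\in(0,1]$. At each $\sigma$, draw an action from $\psi(\sigma)$ conditioned on $\mathcal A_1$ if $s_\sigma\ge\tau$, and on $\mathcal A_0$ otherwise. Each state's original signal remains a best response, and its action has the original distribution.

Hence the following linear program is a relaxation. Here $x_{\sigma a}$ indicates that $\sigma$ gets action $a$, and $z_{\theta\sigma a}$ indicates that $\theta$ sends $\sigma\in N(\theta)$ and gets $a$. We abbreviate $h_\sigma=\sum_{a\in\mathcal A_1}x_{\sigma a}$.

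$$\begin{aligned}
\max\ &\sum_{\theta,\sigma,a}q_\theta\,u_r(a,\theta)\,z_{\theta\sigma a}\\
\text{s.t. }&\sum_ax_{\sigma a}=1,\qquad 0\le z_{\theta\sigma a}\le x_{\sigma a},\qquad\sum_{\sigma,a}z_{\theta\sigma a}\le1,\\
&\sum_{\sigma'\in N(\theta)}\ \sum_{a\in\mathcal A_0}z_{\theta\sigma'a}\le1-h_\sigma\qquad\text{for all }\theta\text{ and }\sigma\in N(\theta).
\end{aligned}$$

To round it, choose a set $W$ of accepting signals:

- With probability $c$, let $W=\Sigma$.
- With probability $c$, let $W=\emptyset$.
- With the remaining probability $c/(e-1)$, let $W=\{\sigma:h_\sigma\ge\tau\}$ for a uniform $\tau\in(0,1]$.

Each signal then independently draws an action from $(x_{\sigma a})_a$, conditioned on $\mathcal A_1$ if $\sigma\in W$ and on $\mathcal A_0$ otherwise. If that set has mass zero, we take any action in it.

Fix a state $\theta$ and a level $y>0$. Call $a$ *good* if $u_r(a,\theta)\ge y$. Let $Z_\sigma$ be the sum of $z_{\theta\sigma a}$ over good $a\in\mathcal A_1$. Let $Y$ be the sum of $z_{\theta\sigma a}$ over all $\sigma$ and all good $a\in\mathcal A_0$. The receiver gets at least $y$ in each of two disjoint events.

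The first event is that some neighbor of $\theta$ draws a good action in $\mathcal A_1$. Omitting signals with $h_\sigma=0$, its probability is at least

$$\mathbb E_W\Big[1-\exp\Big(-\sum_{\sigma\in W\cap N(\theta)}Z_\sigma/h_\sigma\Big)\Big].$$

This expression is concave in $Z$ and vanishes at $Z=0$. Since $\sum_\sigma Z_\sigma\le1$, it is at least

$$\sum_\sigma Z_\sigma\cdot c\Big(1+\frac{h_\sigma}{e-1}\Big)\big(1-e^{-1/h_\sigma}\big)\ \ge\ c\sum_\sigma Z_\sigma .$$

The last step uses $e^{1/h}-1\ge(e-1)/h$ for $h\in(0,1]$.

The second event is that no neighbor of $\theta$ lies in $W$ and some neighbor draws a good action. By the last constraint of the program, its probability is at least

$$c\Big(1+\frac{Y}{e-1}\Big)\big(1-e^{-Y}\big)\ \ge\ cY .$$

Here we use that the convex function $Y/(1-e^{-Y})$ lies below its chord $1+Y/(e-1)$ on $[0,1]$.

Adding the two bounds, integrating over $y$, and averaging over $\theta$ gives at least $c$ times the value of the program. ∎

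## 5 Constrained Persuasion

In the basic model of [9], the sender gets 1 from acceptance $A$ and 0 from rejection $R$. The receiver gets 1 from the correct decision and 0 otherwise. Persuasion is NP-hard in this model, but two-action instances with a global signal can be solved in polynomial time [9]. We examine whether a global signal still helps with more actions.

**Proposition 5.1.** *Constrained persuasion with a global signal is NP-hard for three actions and transparent motives.*

*Proof.* Take a basic instance with optimum $\mathrm{OPT}$ and scale its prior to total mass $1/3$. Add an action $M$ with sender utility $1/2$ and receiver utility $-1$ in every old state. Add a global signal $\sigma_0$, and a state of mass $2/3$ that can send only $\sigma_0$. In this state, the receiver gets 1 from $R$ and $M$, and 0 from $A$.

If no old state uses $\sigma_0$, the receiver answers it with $M$. Otherwise $R$ is strictly best there, and the sender gets at most $1/3$ in total. Action $M$ is never played at an old signal. The new optimum is therefore $(1+\mathrm{OPT})/3$. ∎

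**Theorem 5.2.** *Constrained persuasion with a global signal and $k\ge3$ actions has a polynomial-time $O(\log k/\log\log k)$-approximation.*

*Proof.* Let $C_a$ be the cone of vectors $\beta\in\mathbb R_{\ge0}^\Theta$ for which $a$ is a best response. Apart from nonnegativity it has $k-1$ constraints, so each extreme ray is supported on at most $k$ states. We compute two schemes and return the better one.

The first scheme maximizes the utility earned at the global signal $\sigma_0$. For each $a$, this is a linear program over $\beta\in C_a$ with $\beta\le q$, where equality is required for states that have no other signal.

The second scheme targets the utility earned at the other signals. For each $\sigma\ne\sigma_0$, introduce a distribution $(x_{\sigma a})_a$ and vectors $\beta^{\sigma a}\in C_a$ supported on $N(\sigma)$. Solve the relaxation

$$\max\sum_{\sigma,a,\theta}\beta^{\sigma a}_\theta\,u_s(a,\theta)\qquad\text{s.t.}\qquad\beta^{\sigma a}\le x_{\sigma a}\,q,\qquad\sum_{\sigma,a}\beta^{\sigma a}\le q .$$

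Each $\sigma$ independently draws $a$ with probability $x_{\sigma a}$ and requests the mass $\beta^{\sigma a}/x_{\sigma a}$. Let $\Lambda_\theta$ be the total request for $\theta$, divided by $q_\theta$.

Decompose each request into pieces on extreme rays of its cone. Divide each piece by the maximum of 1 and the loads $\Lambda_\theta$ on its support. Now no state is overused, and each signal's mass remains in its cone. Send all unused mass to $\sigma_0$.

Condition on the draw of one signal. Each load is then at most 1 plus a sum of independent $[0,1]$ variables with total mean at most 1. Such a sum exceeds $y\ge1$ with probability at most $(e/y)^y$. By a union bound over $k$ states, the expected divisor of each piece is $O(\log k/\log\log k)$. By Jensen's inequality, each piece keeps an $\Omega(\log\log k/\log k)$ fraction of its value in expectation. ∎

## A Missing Proof for Constrained Equilibrium

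*Proof of Theorem 3.1.* Call the actions $A$ and $R$, and put $w_\theta=u_r(A,\theta)-u_r(R,\theta)$. The *balance* of a signal $\sigma$ is $\sum_\theta\varphi(\theta,\sigma)w_\theta$. A state is an *$A$-state* if the sender weakly prefers $A$ in it, and an *$R$-state* otherwise.

Given a nonempty set $S$ of signals, consider the $A$-states with some neighbor in $S$ and the $R$-states with all neighbors in $S$. We call $S$ *$A$-closed* if these states can be distributed over their neighbors in $S$ so that all balances in $S$ are nonnegative. We define *$R$-closed* sets symmetrically, with nonpositive balances.

**Finding a closed set.** Call a state *opposed* if it is an $A$-state with $w_\theta<0$ or an $R$-state with $w_\theta>0$. Fix every other state at an arbitrary neighbor.

Consider the zero-sum game with payoff $\sum_{\theta,\sigma}\varphi(\theta,\sigma)w_\theta\psi_\sigma$. The maximizer chooses $\psi\in[0,1]^\Sigma$, and the minimizer distributes the opposed states. Compute a saddle point by linear programming. Balances are then nonnegative where $\psi_\sigma>0$ and nonpositive where $\psi_\sigma<1$. Opposed $A$-states use only neighbors that maximize $\psi$, and opposed $R$-states use only neighbors that minimize it.

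If $\psi=0$, the set of all signals is $R$-closed. Otherwise let $S$ be the set of maximizers of $\psi$. The opposed states already use $S$ exactly as the definition of $A$-closed requires. Among the other states, move each $A$-state into $S$ if possible, and each $R$-state out of $S$ if possible. No balance in $S$ decreases, so $S$ is $A$-closed.

**The algorithm.** To *remove* a closed set, give its signals the corresponding action, fix the witnessing distribution, and delete these signals and the states assigned to them. Every remaining state still has a neighbor.

First remove, as $A$-closed singletons, the signals whose original neighbors all have $w_\theta>0$. Likewise remove, as $R$-closed singletons, those whose original neighbors all have $w_\theta<0$. Then find and remove closed sets until no signal remains. This takes at most $|\Sigma|$ rounds.

**Correctness.** Suppose that an $A$-state receives $R$. It was deleted with an $R$-closed set that contained all its remaining neighbors. No neighbor deleted earlier has action $A$, since the state would have been deleted then. So the state cannot obtain $A$. The argument for $R$-states is symmetric.

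The balances show that the receiver best-responds at every signal that is sent. By the initial removals, every unsent signal has an original neighbor in which its action is optimal for the receiver. Let the belief at that signal be concentrated on this neighbor. These beliefs are consistent: let the chosen neighbor tremble to the signal with probability $\eta$, give all other trembles probability $\eta^2$, and let $\eta\to0$. ∎

## B Missing Proof for Constrained Delegation

*Proof of the lower bound in Theorem 4.7.* Fix $\delta>0$. Given a set system $(X,\mathcal S)$ and an integer $\kappa$, it is NP-hard to distinguish whether some $\kappa$ sets cover $X$, or any $\kappa$ sets cover at most a $1-1/e+\delta$ fraction of it [7]. From one 3SAT formula, produce both such a system and a graph as in Theorem 4.2. Let $J=\lceil|U|/\delta\rceil$.

There is one action $h$ with sender utility 1. The actions with sender utility 0 are the pairs $(j,S)\in[J]\times\mathcal S$. The signal set is $U\sqcup([J]\times[\kappa])$. There are two kinds of states:

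- The states $i\in[K]$ share mass $c$ equally. State $i$ has signals $U_i$, and the receiver gets 1 from $h$.
- The states $(j,x,v)\in[J]\times X\times V$ share mass $1-c$ equally. Such a state has signals $(\{j\}\times[\kappa])\cup\Gamma(v)$, and the receiver gets 1 from each action $(j,S)$ with $x\in S$.

All other receiver utilities are 0.

**(Completeness)** Play $h$ exactly on $S^*$. Assign the $\kappa$ sets of a cover to the signals in each block $\{j\}\times[\kappa]$. The receiver gets 1 in every state $i$ and in every state $(j,x,v)$ with $v\notin\Gamma(S^*)$. The total is at least $1-\delta$.

**(Soundness)** Write $\psi(\sigma)=s_\sigma h+(1-s_\sigma)\mu_\sigma$, where the lottery $\mu_\sigma$ avoids $h$. Apply Lemma 4.3 with $f(u)=s_u$, and put $g=\mathbb E\,G(v)$. The states of the first kind contribute at most $c(g+\delta)$.

A state $(j,x,v)$ sends a signal with $s_\sigma\ge G(v)$. The receiver therefore gets at most $(1-G(v))\,C(j,x)$ there, where

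$$C(j,x)=\max_{b\in[\kappa]}\ \mu_{(j,b)}\{(j,S):x\in S\}\ +\ \sum_{u\in U}\mu_u(\{j\}\times\mathcal S).$$

For fixed $j$, the average of the first term over $x$ is at most the expected coverage obtained by drawing one action from each $\mu_{(j,b)}$. This is at most $1-1/e+\delta$. The second term averages to $|U|/J\le\delta$ over $j$.

Since $v$ is independent of $(j,x)$ and $(1-c)(1-1/e)=c$, the total utility is at most

$$c(g+\delta)+(1-c)(1-g)(1-1/e+2\delta)\ \le\ c+2\delta .$$

The gap $(1-\delta)/(c+2\delta)$ tends to $1/c$ as $\delta\to0$. ∎
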